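# The circular β-ensemble and the stochastic zeta function: the optimal rate of strong approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the microscopic scale, the characteristic polynomial of the circular β-ensemble converges to a random entire function. We determine how fast it converges when the coupling may be chosen freely. For every $\beta>0$, an error $e^{-a_n}$ on the unit disc can be achieved with probability tending to one if and only if $a_n=o(\sqrt n\log n)$. We also construct a single coupling of all dimensions in which the error is almost surely at most $\exp(-\sqrt n/(\log n)^A)$ for large $n$. The best earlier bound, even for the CUE, was of order $(\log n)^3/\sqrt n$. Both results come from total variation estimates for the Taylor coefficients and for the zeros.

## 1 Introduction

Since the work of Keating and Snaith [KeS00], the characteristic polynomial of a random unitary matrix has been the standard model for the Riemann zeta function on the critical line. Chhaibi, Najnudel and Nikeghbali [CNN17] showed that, on the scale of the eigenvalue spacing, it converges to a random entire function whose zeros form a sine-kernel process. Their convergence is almost sure under a coupling of all dimensions. Valkó and Virág [VV22] extended the result to every circular β-ensemble and obtained a polynomial rate.

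This paper shows that the best possible rate is far smaller than any power of $n$. Its contributions are as follows.

1. **The optimal rate.** For all $\beta>0$, we characterize the errors that can be achieved with probability tending to one.
2. **Almost sure convergence.** We prove the almost sure convergence of [CNN17], under a new coupling, with a rate that is optimal up to a power of $\log n$ in the exponent.
3. **Total variation.** The first $K$ Taylor coefficients converge in total variation exactly when $K=o(\sqrt n)$. The zeros converge in total variation on every window of length $o(n)$.

### 1.1 The characteristic polynomial on the microscopic scale

Fix $\beta>0$. Let $\lambda_1,\dots,\lambda_n$ be points of the unit circle with density proportional to $\prod_{j<k}|\lambda_j-\lambda_k|^\beta$. For $\beta=2$ they are the eigenvalues of a Haar unitary matrix. Set
$$Z_n(w)=\prod_{j=1}^n(1-w\bar\lambda_j),\qquad \xi_n(z)=\frac{Z_n(e^{2\pi iz/n})}{Z_n(1)}.$$
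The zeros of $\xi_n$ form an $n$-periodic, stationary point process $\mathcal X_n\subset\mathbb R$ of intensity one. The product formula for the sine gives
$$\xi_n(z)=e^{i\pi z}\ \mathrm{p.v.}\prod_{y\in\mathcal X_n}(1-z/y).\tag{1.1}$$

**Theorem 1.1** ([CNN17] for $\beta=2$; [VV22, Theorems 1 and 2]). *The function $\xi_n$ converges in law, locally uniformly, to an entire function $\xi_\infty$. Its zero set $\mathcal X_\infty$ is the $\mathrm{Sine}_\beta$ process of intensity one. There is an almost surely finite $\mathsf C_0$ such that $|\xi_\infty(z)|\le \mathsf C_0^{1+|z|}$ for all $z$.*

In the notation of [VV22], $\xi_\infty(z)=e^{i\pi z}\zeta_\beta(2\pi z)$, where $\zeta_\beta$ is the stochastic zeta function.

### 1.2 Couplings and rates of convergence

The coupling in [CNN17] is given by virtual isometries [BNN13], under which each zero converges at rate $n^{-1/3+\epsilon}$ [MNN13]. Valkó and Virág improved this exponent to $1/2$ with a coupling of Dirac operators [VV20]. They deduced in [VV22] that, almost surely,
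$$\xi_n-\xi_\infty=O\big((\log n)^3/\sqrt n\big)$$
on compact sets. To our knowledge this is the best previous rate. Our main result is the following.

**Theorem 1.2.** *Let $\beta>0$ and let $(a_n)$ be a positive sequence. The following are equivalent.*

1. *$a_n=o(\sqrt n\log n)$.*
2. *There are couplings of $\xi_n$ and $\xi_\infty$ for which*
$$\mathbb P\Big(\sup_{|z|\le1}|\xi_n(z)-\xi_\infty(z)|\le e^{-a_n}\Big)\longrightarrow1 .$$

*When they hold, the unit disc may be replaced by the disc of radius $n^{1/2-\epsilon}$, for any fixed $\epsilon>0$.*

Write $J_Kf=(f'(0),\dots,f^{(K)}(0))$. The almost sure version is as follows.

**Theorem 1.3.** *There are a constant $A=A(\beta)$ and a coupling of $\xi_1,\xi_2,\dots,\xi_\infty$ with the following property. Put $K_n=\lfloor\sqrt n/(\log n)^A\rfloor$. Almost surely there is a finite $\mathsf C$ such that, for all large $n$, we have $J_{K_n}\xi_n=J_{K_n}\xi_\infty$ and*
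$$|\xi_n(z)-\xi_\infty(z)|\le(\mathsf C|z|/K_n)^{K_n}\qquad(|z|\le K_n).$$
*On the other hand, for no $a>0$ does any coupling give an almost sure error $O(e^{-a\sqrt n\log n})$ on the unit disc.*

**Remark.** Theorem 1.3 falls short of an exact threshold, since we do not determine the best power of $\log n$ for almost sure convergence. Our couplings are not virtual isometries, and we claim no new rate for that particular coupling.

From now on, $c$ and $C$ denote positive constants that depend only on $\beta$.

**Theorem 1.4.** *For all $n,K,R\ge1$,*
$$d_{TV}(J_K\xi_n,J_K\xi_\infty)\le C(K^2/n)^c,$$
$$d_{TV}\big(\mathcal X_n\cap[-R,R],\ \mathcal X_\infty\cap[-R,R]\big)\le C(R/n)^c .$$
*The first distance tends to zero only if $K=o(\sqrt n)$.*

For $\beta=2$, Meckes and Meckes [MM16] bounded the total variation distance between the numbers of points in an interval. The second estimate above concerns the whole configuration, for every $\beta$. Total variation estimates for growing families of traces, which live on the macroscopic scale, are proved in [JL21].

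### 1.3 Outline of the paper

Informally, $K$ Taylor coefficients feel the zeros up to distance $K^2$, so they detect the period $n$ when $K$ reaches $\sqrt n$.

Section 2 proves the upper bounds in three steps. We first couple the Prüfer phases of Killip and Stoiciu [KiS09]. We then compare conditional laws, in the spirit of the DLR description of $\mathrm{Sine}_\beta$ [DHLM21], to make the zeros agree exactly in a large window. Finally we move the zeros inside the window so as to cancel exactly the contribution of those outside it. The cost of this motion is computed by the change of variables familiar from [Joh98, Shc14, BFG15]. Related tools were recently applied to mixing and tail triviality of $\mathrm{Sine}_\beta$ in [DM26, AS26].

Section 3 proves the lower bound, using Carleman's device of a quenching function.

## 2 Proof of the upper bounds

The *overlap* of a finite family of probability measures is the total mass of their infimum. Random variables with these laws can be coupled so that they all coincide with probability equal to the overlap. For two measures the overlap is $1-d_{TV}$.

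Let $N\ge3$. We treat two families $\mathcal N$ of dimensions at once:

- **Case A.** $\mathcal N$ consists of two integers in $[N,2N]$, and $\ell=1$.
- **Case B.** $\mathcal N$ consists of all integers in $[N,2N]$, and $\ell=\log N$.

**Proposition 2.1.** *For $1\le R\le N$, the laws of $\mathcal X_n\cap[-R,R]$, $n\in\mathcal N$, have overlap at least $1-C\ell^C(R/N)^c$.*

**Proposition 2.2.** *For $1\le K\le\sqrt N$, the laws of $J_K\xi_n$, $n\in\mathcal N$, have overlap at least $1-C\ell^C(K^2/N)^c$.*

### 2.1 On the counting function

Put $b=\beta/2$, $T_k=\sum_j\bar\lambda_j^{\,k}$ and $\operatorname{sinc}x=\sin x/x$. Let $h_n$ be the right-continuous $n$-periodic function of mean zero with $dh_n=\sum_{t\in\mathcal X_n}\delta_t-dy$. Almost everywhere,
$$h_n(y)=\sum_{k\ne0}\frac{T_k}{2\pi ik}e^{2\pi iky/n}=-\frac1\pi\Im\log Z_n(e^{2\pi iy/n}).$$

**Lemma 2.3.** *For $n\ge2$ we have $\mathbb Eh_n(y)^2\le C\log n$. There is $C_1\ge1$ such that, with probability at least $1-Cn^{-4}$, the configuration is* regular, *meaning that:*

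- *$\sup|h_n|\le C_1\log n$, and all gaps are at least $n^{-6}$;*
- *$|Z_n(1)|\le n^{C_1}$, and $|\xi_n(z)|\le n^{C_1}e^{2\pi|z|}$ for all $z$.*

*Proof.* We use the following formulas [KeS00, BNR09], valid for real $t$, with $t>-1$ in the second:
$$\mathbb Ee^{t\Im\log Z_n(1)}=\prod_{j=0}^{n-1}\frac{\Gamma(1+bj)^2}{|\Gamma(1+bj+it/2)|^2},\qquad \mathbb E|Z_n(1)|^t=\prod_{j=0}^{n-1}\frac{\Gamma(1+bj)\Gamma(1+bj+t)}{\Gamma(1+bj+t/2)^2}.$$
The first product is at most $e^{Ct^2\log n}$. As in [CNN17], a Chernoff bound at the integers and the monotonicity of $h_n(y)+y$ give both claims on $h_n$.

The second product is at most $n^C$ for $t=2$ and $t=-1/2$. Moreover
$$|Z_n(w)|\le\max(1,|w|)^n\sqrt{n+1}\,\|Z_n\|_{L^2(\text{circle})}.$$
Markov's inequality now gives the bounds on $Z_n(1)$ and $\xi_n$.

Given the other points, one eigenangle has density proportional to $|Q|^\beta$ for a polynomial $Q$ of degree $n-1$. By Bernstein's inequality, $|Q|\ge\frac12\max|Q|$ on an arc of length $1/n$, so this density is at most $2^\beta n$. Hence a gap smaller than $s$ occurs with probability at most $Cn^2s$. ∎

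By rotation invariance, the $T_k$ with $k\neq0$ are orthogonal. Jiang and Matsumoto [JM15, Theorems 1 and 2] proved that
$$\mathbb E|T_k|^2\le Ck\qquad(1\le k\le n/2).\tag{2.1}$$
They also proved that finitely many $T_k$, $k\ge1$, converge jointly to independent complex Gaussians of variances $k/b$. Lemma 2.3 and Parseval's identity give
$$\sum_{k\ge1}k^{-2}\,\mathbb E|T_k|^2\le C\log n.\tag{2.2}$$

For $d>0$, define $\Theta_d^2=\sum_{k\ge1}k^{-2}|T_k|^2(1+kd/n)^{-2}$. Then $\Theta_d\le C\sup|h_n|$. Split the sum at $k=n/2$ and use (2.1) and (2.2). For any interval $\Delta$ of length $d$, this gives
$$\mathbb E\Big|\frac1d\int_\Delta h_n\Big|^2\le C\,\mathbb E\Theta_d^2\le C\log(2+n/d).\tag{2.3}$$
For smooth $n$-periodic $f$, the Cauchy–Schwarz inequality gives
$$\Big|\int_0^nfh_n\Big|\le C\,\Theta_d\sqrt n\,\big(\|f\|_{L^2(0,n)}+d\|f'\|_{L^2(0,n)}\big).\tag{2.4}$$

Below, $\rho=C_1\log(2N)$.

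### 2.2 A coupling of the Prüfer phases

We recall a representation from [KN04] and [KiS09, Sections 1 and 2]. Let $\alpha_1,\alpha_2,\dots$ be independent and rotation invariant, with $\mathbb P(|\alpha_k|^2>r)=(1-r)^{bk}$. Let $\eta$ be independent and uniform on $[0,2\pi)$. For $y\in\mathbb R$, start from $\phi=0$ and perform the steps
$$\phi\longmapsto\phi-2\Im\log\big(1-\alpha_ke^{i(\phi+2\pi ky/n)}\big),\qquad k=1,\dots,n-1.\tag{2.5}$$
If $\phi(y)$ is the result, then $\{y:2\pi y+\phi(y)\in\eta+2\pi\mathbb Z\}$ has the law of $\mathcal X_n$.

Each step is increasing in $\phi$ and has a centred increment. After $k$ steps, $\phi(y)+2\pi(k+1)y/n$ is the argument of a Blaschke product vanishing at the origin. It is increasing in $y$, and $\phi$ has mean zero over a period. In particular, after $k$ steps,
$$\mathbb E|\phi(y)-\phi(y')|\le4\pi(k+1)|y-y'|/n.\tag{2.6}$$

In this subsection and the next, put $\varepsilon=R/N$ and $Y=N\varepsilon^{1/2}$, and fix a reference dimension $m\in\mathcal N$. We may assume that $\varepsilon$ is below a small constant, since otherwise Proposition 2.1 is trivial.

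**Lemma 2.4.** *There are a coupling of the $\mathcal X_n$, $n\in\mathcal N$, random constants $c_n$, and an event $E$ with the following properties. The functions $H_n=h_n+c_n$ satisfy $H_n(y)+y\in\mathbb Z$, and*
$$\mathbb E\max_nc_n^2\le C\log(1/\varepsilon),\qquad \mathbb P(E^c)\le C\varepsilon^{1/16}.$$
*The function $u=\max_nH_n-\min_nH_n$ satisfies*
$$\mathbb E[u(y);E]\le C\ell^C\varepsilon^{1/16}\qquad(|y|\le Y).\tag{2.7}$$
*In Case A, moreover,*
$$\mathbb E[u(y);E]\le C(d/N)^c\qquad\text{whenever } \big||y|-R\big|\le d\text{ and } 1/N\le d\le Y.\tag{2.8}$$

*Proof.* **Construction.** In dimension $n$, we say that step $k$ takes place at time $k/n$. Put $t_j=2^{j-J}$ and $k_j=Nt_j$ for $0\le j\le J$. Choose $J$ so that $\varepsilon^{-1/4}\le k_0<2\varepsilon^{-1/4}$.

Up to time $t_0$, all dimensions use one common sequence $(\alpha_k)$. Let $\omega_n$ be the phase at $y=0$ after these steps. At $y=0$ the recursion is a martingale that does not depend on $n$. Doob's inequality gives $\mathbb E\max_n\omega_n^2\le C\log k_0$.

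Cut each $(t_j,t_{j+1}]$ into $\lceil\sqrt{k_j}\rceil$ equal cells. To each cell $\Delta$ attach an independent standard complex white noise $\mathcal W_\Delta$ on $\mathbb R$. For $k/n\in\Delta$, set
$$g_k^n=\sqrt n\int\operatorname{sinc}(\pi(nt-k))\,d\mathcal W_\Delta(t),\qquad \alpha_k^n=\frac{g_k^n}{|g_k^n|}\Big(1-e^{-|g_k^n|^2/(bk)}\Big)^{1/2}.$$
For fixed $n$, the $g^n_k$ are independent standard complex Gaussians, so the $\alpha_k^n$ have the required law.

After time $t_0$, dimension $n$ uses the coefficients $e^{-i\omega_n}\alpha_k^n$. It uses the boundary phase $\eta+\omega_n$, with a common $\eta$. By rotation invariance, this produces the law of $\mathcal X_n$.

Let $\phi_j^n(y)$ be the phase at time $t_j$, minus $\omega_n$. It evolves by (2.5) with the coefficients $\alpha_k^n$. Define
$$H_n(y)=\Big\lfloor y+\frac{\phi_J^n(y)-\eta}{2\pi}\Big\rfloor-y,\qquad D_j(y)=\max_n\phi_j^n(y)-\min_n\phi_j^n(y).$$
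Then $H_n=h_n+c_n$ with $|c_n|\le2+|\omega_n|$. The average of $u(y)$ over $\eta$ equals $D_J(y)/2\pi$. Let $\mathcal F_j$ be generated by the randomness used up to time $t_j$.

**The initial steps.** Let $\psi_k(\theta)$ be $(k+1)\theta$ plus the phase after $k$ common steps at $2\pi y/n=\theta$. Put $\theta_1=2\pi Y/N$. The process $\psi_k(\theta_1)-\psi_k(-\theta_1)$ is a nonnegative submartingale. Its mean is at most $C\varepsilon^{1/4}$ for $k\le2k_0$. By monotonicity and Doob's inequality, the event
$$E_0=\{|\phi_0^n(y)|\le\varepsilon^{1/8}\text{ for all }n\in\mathcal N,\ |y|\le Y\}$$
has probability at least $1-C\varepsilon^{1/8}$.

**One cell.** Fix $|y|\le N/4$, $p\ge2$, and a cell $\Delta\subset(t_j,t_{j+1}]$ with left endpoint $t_\Delta$. We claim that the steps in $\Delta$ send a given phase $\phi$ to
$$\phi+2\Im(e^{i\phi}\zeta_\Delta)+r,\qquad \zeta_\Delta=(bt_\Delta)^{-1/2}\int_\Delta e^{2\pi iyt}d\mathcal W_\Delta(t),\tag{2.9}$$
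where $\mathbb Er=0$ and $\|r\|_p\le Cp^Ck_j^{-1/2}$. Note that $\zeta_\Delta$ does not depend on $n$, and that $\|\zeta_\Delta\|_p\le C\sqrt p\,k_j^{-1/4}$.

The cell contains $O(k_j^{1/2})$ steps, and for each of them
$$\alpha_k^n=\frac{g_k^n}{\sqrt{bnt_\Delta}}+O\Big(\frac{|g_k^n|+|g_k^n|^3}{k_j}\Big).$$
Making this substitution and linearizing the logarithm costs $O(p^Ck_j^{-1})$ per step in $L^p$. By Burkholder's inequality, the phase moves by $O(p^Ck_j^{-1/4})$ within the cell. A second application shows that freezing the phase at its initial value costs $O(p^Ck_j^{-1/2})$.

Put $\theta=2\pi y/n$, so that $|\theta|\le\pi/2$. It remains to show that the functions
$$\sum_{k/n\in\Delta}e^{i\theta k}\operatorname{sinc}(\pi(s-k))\qquad\text{and}\qquad e^{i\theta s}\mathbf 1_{n\Delta}(s)$$
are at bounded distance in $L^2(ds)$. Their Fourier transforms are
$$\mathbf 1_{|\omega|\le\pi}\sum_{k/n\in\Delta} e^{i(\theta-\omega)k}\qquad\text{and}\qquad\int_{n\Delta}e^{i(\theta-\omega)s}ds .$$
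These differ by $O(1)$ for $|\omega|\le\pi$ and by $O(1/|\omega|)$ elsewhere. This proves the bound on $r$. It is centred because the other increments in (2.9) are centred.

**Propagation.** Divide the cells of $(t_j,t_{j+1}]$ into $O(p^3)$ consecutive groups, each with at most $\lceil\sqrt{k_j}/p^3\rceil$ cells. Run dimensions $n$ and $m$ through one group, starting from the same phase. Their difference $M_i$ after $i$ cells is a martingale. By (2.9) and Burkholder's inequality,
$$\|M_i\|_p^2\le Cp^3k_j^{-1/2}\sum_{i'<i}\|M_{i'}\|_p^2+Cp^C\,i\,k_j^{-1}.$$
Gronwall's lemma bounds the error over the group by $Cp^Ck_j^{-1/4}$ in $L^p$.

Take $p=2$ in Case A and $p=\log N$ in Case B. The maximum over $n\in\mathcal N$ of these errors then has mean at most $C\ell^Ck_j^{-1/4}$. The evolution in dimension $m$ preserves the order of two phases and the mean of their difference. Applying this in each group, we obtain
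$$\mathbb E[D_{j+1}(y)\mid\mathcal F_j]\le D_j(y)+C\ell^Ck_j^{-1/4}.\tag{2.10}$$
Summing over $j$ proves (2.7) for any $E\subset E_0$. In Case B we take $E=E_0$.

**Contraction in Case A.** Take $E=E_0\cap\{D_j(\pm R)\le\pi\text{ for all }j\}$. By (2.10), $D_j+Ck_j^{-1/4}$ is a nonnegative supermartingale for a suitable $C$. Hence $\mathbb P(E^c)\le C\varepsilon^{1/16}$.

A step acts on $e^{i\phi}$ as a Möbius transformation. For two phases at distance $D$, it therefore multiplies $|\sin(D/2)|$ by $\sqrt{P_1P_2}$, where $P_1,P_2$ are its derivatives at the two points. Each of these has the law of $P=(1-|\alpha_k|^2)/|1-\alpha_k|^2$.

We have $\mathbb EP=1$, and $\sqrt P=1+\Re\alpha_k+O(|\alpha_k|^2)$ when $|\alpha_k|\le1/2$. Thus
$$\mathbb E(P_1P_2)^{1/4}\le\mathbb E\sqrt P=1-\tfrac12\mathbb E(\sqrt P-1)^2\le1-c/k.$$
Put $s_j=\mathbb E[|\sin(D_j(\pm R)/2)|^{1/2};E_0]$. The function $|\sin|^{1/2}$ is subadditive, so adding the errors of the groups gives
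$$s_{j+1}\le e^{-c}s_j+Ck_j^{-1/8}.$$
Since $s_0\le Ck_0^{-1/4}$, it follows that $s_j\le Ck_j^{-c}$.

Given $y$ and $d$ as in (2.8), choose $j$ with $k_j\asymp(N/d)^{1/2}$. The event $E$ is contained in $E_0\cap\{D_j(\pm R)\le\pi\}$, which belongs to $\mathcal F_j$. On this event, $D_j(\pm R)\le\pi|\sin(D_j(\pm R)/2)|^{1/2}$. By (2.10) and (2.6),
$$\mathbb E[u(y);E]\le C\big(s_j+k_jd/N+k_j^{-1/4}\big)\le C(d/N)^c.\qquad∎$$

### 2.3 Exact matching in a window

*Proof of Proposition 2.1.* Put $I=[-R,R]$, $O_n=\mathbb R\setminus(I+n\mathbb Z)$ and $d_0=\varepsilon^{1/32}$.

Let $E'\subset E$ be the event on which $\mathcal X_m$ has no point within $2d_0$ of $\pm R$, and the integral of $u$ over these two neighbourhoods is less than $d_0$. By (2.7), $\mathbb P(E'^c)\le C\ell^C\varepsilon^{1/32}$.

The functions $H_n(y)+y$ are integer-valued and nondecreasing. On $E'$, a disagreement within $d_0$ of $\pm R$ would persist over a length $d_0$. So $u$ vanishes within $d_0$ of $\pm R$. In particular, all the $\mathcal X_n$ have the same number of points in $I$.

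Let $\nu_n$ be the conditional law of $\mathcal X_n\cap I$ given $\mathcal X_n\cap O_n$. For a configuration $\mathbf y=(y_i)$ in $I$ with this number of points, set
$$g(y)=H_m(-R)-(y+R)+\#\{i:y_i\le y\}.$$
Let $\kappa_n(y)=\sum_{l\ne0}(y+ln)^{-2}$. We claim that, on $E'$, the density $d\nu_n/d\nu_m$ is proportional to $e^{-\beta G_n}$, where
$$G_n=\int_Ig(y)\Big(\int_{O_m}\frac{H_m(t)\,dt}{(y-t)^2}-\int_{O_n}\frac{H_n(t)\,dt}{(y-t)^2}\Big)dy+\frac12\iint_{I^2}(\kappa_m-\kappa_n)(y-t)\,g(y)g(t)\,dy\,dt.$$

Indeed, the $y_i$-derivative of the logarithm of the density of $\nu_n$ is $\beta\,\mathrm{p.v.}\sum_t(y_i-t)^{-1}$. Here $t$ runs over the other points of the $n$-periodic configuration made of $\mathbf y$ and $\mathcal X_n\cap O_n$. Subtract this expression from the one for $m$; the points of $I$ cancel. Integrate the rest by parts, with no boundary term since $u(\pm R)=0$. As $\partial g/\partial y_i=-\delta_{y_i}$, the result is $\beta\,\partial G_n/\partial y_i$. This proves the claim.

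Write $G_n=G^{\rm near}+G^{\rm far}$, where $G^{\rm near}$ is the contribution of $R<|t|\le Y$ to the first term. For a suitable $\vartheta=\varepsilon^{c}$ and the set $\mathcal A=\{\mathbf y:\max_n|G_n|\le\vartheta\}$, we will show that
$$\mathbb E[\max_n\nu_n(\mathcal A^c);E']\le C\ell^C\varepsilon^{c'}.\tag{2.11}$$
This is enough. On $E'$, every $\nu_n$ dominates the measure
$$e^{-2\beta\vartheta}\,\big(\min_l\nu_l(\mathcal A)\big)\,\mathbf 1_{\mathcal A}\,\nu_m,$$
and $\mathbb E\nu_n$ is the law of $\mathcal X_n\cap I$.

**Case A.** Let $\mathcal N=\{n,m\}$ and $l\in\mathcal N$. Conditionally on the whole coupling, draw $\mathbf y$ from $\nu_l$. Together with $\mathcal X_l\cap O_l$, it forms a copy of $\mathcal X_l$, whose centred counting function we call $h_l'$.

The function $H_l-h_l'$ equals a constant $c_l'$ on $O_l$. Averaging over $(R,l-R)$ and using (2.3) gives $\mathbb Ec_l'^2\le C\log(1/\varepsilon)$. On $E'$ we have $g=h_l'+c_l'$, and we take this as the definition of $g$ off $E'$.

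By (2.3), the integral of any of $g,H_n,H_m$ over an interval of length $d$ has $L^2$ norm at most $Cd\Lambda(d)$, where
$$\Lambda(d)^2=\log(2+N/d)+\log(1/\varepsilon).$$
Integration by parts then gives, for $j\ge0$ and either dimension $l'\in\mathcal N$,
$$\Big\|\int_Ig(y)y^jdy\Big\|_2\le C\Lambda(R)R^{j+1},\qquad\Big\|\int_{O_{l'}\cap\{|t|>Y\}}H_{l'}(t)\,t^{-j-2}dt\Big\|_2\le C\Lambda(R)Y^{-j-1}.$$
Expand $(y-t)^{-2}$ in powers of $y/t$, and expand $\kappa_{l'}(y-t)$ in its Taylor series. The Cauchy–Schwarz inequality yields $\mathbb E|G^{\rm far}|\le C\Lambda(R)^2R/Y$.

For $G^{\rm near}$, consider $t>R$; the other side is symmetric. Put $\Gamma(s)=\int_{I\cap[R-s,R]}g$. Then
$$\int_I\frac{g(y)\,dy}{(R+d-y)^2}=2\int_0^\infty\frac{\Gamma(s)\,ds}{(s+d)^3}.$$
On $E'$, this side therefore contributes at most $\sum_dU_d\Xi_d$, summed over $d=2^id_0\le Y$ with $i\geq0$. Here
$$U_d=\frac1d\int_{R+d}^{R+2d}u\,\mathbf 1_{t\le Y}\,dt,\qquad \Xi_d=2d\int_0^\infty\frac{|\Gamma(s)|\,ds}{(s+d)^3}.$$
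By (2.8), $\mathbb E[U_d;E]\le C(d/N)^c$. Also $\mathbb E\Xi_d\le C\Lambda(d)\le C\sqrt{\log(N/d)}$. Take square roots term by term and apply the Cauchy–Schwarz inequality. We obtain $\mathbb E[|G_n|^{1/2};E']\le C\varepsilon^c$, and (2.11) follows from Markov's inequality.

**Case B.** Let $\mathcal A_0$ be the set of $\mathbf y$ for which $g$ oscillates by at most $2\rho$ on $I$. By Lemma 2.3, $\sum_n\mathbb E\nu_n(\mathcal A_0^c)\le CN^{-3}$. Outside an event of probability $CN^{-3}$, all the $\mathcal X_n$ are regular.

Suppose that they are, that $E'$ holds, and that $\mathbf y\in\mathcal A_0$. Then $|g|$ and all the $|H_n|$ are at most $\Sigma=3\rho+\max_n|c_n|$. Hence
$$\max_n|G_n|\le G^*:=\Sigma\int_{R+d_0<|t|\le Y}\frac{u(t)\,dt}{|t|-R}+C\Sigma^2\frac RY.$$
By (2.7), $\mathbb E[(G^*)^{1/2};E']\le C\ell^C\varepsilon^{1/32}$. This gives (2.11). ∎

### 2.4 Cancelling the contribution of the distant zeros

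We now prove Proposition 2.2. The overlap decreases with $K$, and $K^2/N\ge1/N$. After reducing $c$, we may therefore assume $K\ge N^{9/20}$. Put
$$B=1000K^2,\qquad\delta=B/N\ge N^{-1/10},\qquad R=N\delta^{1/6}.$$
We may also assume that $\delta$ is below a small constant, so that $N$ is large.

For a real polynomial $P$ of degree at most $K$ with $P(0)=0$, let
$$S(P)=\mathrm{p.v.}\sum_{y\in\mathcal X_n}P(B/y).$$
By (1.1), the linear form $S$ determines $J_K\xi_n$ through a map that does not depend on $n$.

Let $\chi$ be a smooth cutoff at scale $R$, equal to $1$ on $[-R/2,R/2]$ and supported in $[-R,R]$. Write $S=S^{\rm in}+S^{\rm out}$, where
$$S^{\rm out}(P)=\int(1-\chi(y))P(B/y)\,dh_n(y).$$
Then $S^{\rm in}$ is a function of $\mathcal X_n\cap[-R,R]$, and this function is the same for all $n$.

Let $\mathcal G$ be the set of regular configurations with $\Theta_B\le\delta^{-1/20}$.

**Lemma 2.5.** *For $n\in[N,2N]$ and every Borel set $\mathcal U$,*
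$$\mathbb P(S\in\mathcal U)\ge e^{-C\delta^{3/20}}\,\mathbb P(S^{\rm in}\in\mathcal U,\ \mathcal X_n\in\mathcal G).$$

*Proof of Proposition 2.2.* By Lemma 2.5 and Proposition 2.1, the overlap is at least
$$e^{-C\delta^{3/20}}\Big(1-C\ell^C\delta^{c}-\sum_{n\in\mathcal N}\mathbb P(\mathcal X_n\notin\mathcal G)\Big).$$
In Case A, the sum is at most $C\delta^{1/10}\log(1/\delta)$ by (2.3) and Lemma 2.3.

In Case B we may assume $\delta^{-1/20}\ge C\rho$, since otherwise the proposition is trivial. Every regular configuration then lies in $\mathcal G$, and the sum is at most $CN^{-3}$. ∎

To prove Lemma 2.5 we need a sampling inequality. We use the variable $x=B/y$ and the weights
$$w_0(x)=\operatorname{sinc}(x/K)^{10K},\qquad w_1(x)=\Big(\frac{x-\sin x}{x^3}\Big)^3\asymp(1+x^2)^{-3}.$$
Their first three derivatives are $O(1)$ and $O(w_1)$ respectively. Also $|w_0'|\le Cw_0$ on $[-2K,2K]$.

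For a real polynomial $p$ of degree less than $K$, set
$$\tilde p=p\,w_0^2w_1,\qquad\|p\|=\|\tilde p\|_{L^2(\mathbb R)}.$$
The function $\tilde p$ is entire of exponential type at most $23$. Bernstein's inequalities give
$$\|\tilde p'\|_2\le23\|p\|,\qquad\|\tilde p^{(r)}\|_\infty\le C\,23^r\|p\|\quad(r\ge0).\tag{2.12}$$
In particular, $|p|+|p'|\le C\|p\|$ on $[-1,1]$.

Let $\gamma$ be a smooth function with values in $[0,1]$, equal to $1$ for $4B/R\le|x|\le K$ and supported in $2B/R\le|x|\le2K$. Choose it with $|\gamma^{(r)}(x)|\le C|x|^{-r}$ for $r\le3$. Put $w=\gamma w_0^3w_1^2$.

Let $y_i$ denote the points in $[-R/2,R/2]$, and let $x_i=B/y_i$. Let $\mathcal G'\supset\mathcal G$ be the set of configurations with $\sup|h_n|\le2\rho$, all gaps at least $N^{-7}$, and $\Theta_B\le2\delta^{-1/20}$. On $\mathcal G'$ there are $O(R)$ points $y_i$.

**Lemma 2.6.** *On $\mathcal G'$, every such polynomial $p$ satisfies*
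$$\mathcal Q:=\sum_i\frac{x_i^2}B\,w(x_i)\,p(x_i)^2\ge c\|p\|^2.$$

*Proof.* Note that $wp^2=\gamma\tilde p^2/w_0$. We estimate $\int\tilde p^2$ on four regions.

(a) *The region $|x|\le4B/R$.* By (2.12), it contributes at most $C\delta^{5/6}\|p\|^2$.

(b) *The region $4B/R\le|x|\le K^{3/4}$.* Here $|dx|=(x^2/B)\,dy$. The function $x^2\tilde p^2$, restricted to the region, has total variation at most $CK^{3/2}\|p\|^2$. Integrating by parts against $h_n$, we see that the region contributes at most $\mathcal Q+C\rho K^{3/2}B^{-1}\|p\|^2$.

(c) *The region $K^{3/4}\le|x|\le K$.* Put $r=\lceil\rho\rceil$, and cover the region by subintervals of length $r/200$. Each corresponds to a $y$-interval of length at least $5r$. It therefore contains at least $r$ nodes $x_i$, and these are $N^{-8}$-separated.

Interpolate $\tilde p$ at $r$ such nodes. By (2.12), on the subinterval,
$$|\tilde p|\le e^{C\log^2N}\max_i|\tilde p(x_i)|+C\frac{(23r/200)^r}{r!}\|p\|.$$
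The last term is at most $Ce^{-r}\|p\|\le C\|p\|/N$. At the nodes,
$$\tilde p(x_i)^2\le B\,w_0(x_i)\,\mathcal Q\le Be^{-c\sqrt K}\mathcal Q.$$
The region therefore contributes at most $\mathcal Q+CN^{-1}\|p\|^2$.

(d) *The region $|x|=sK$ with $s\ge1$.* Chebyshev's bound gives $|p(x)|\le(4s)^K\max_{[-K/2,K/2]}|p|$. Moreover,
$$\frac{|\operatorname{sinc}s|}{\operatorname{sinc}(1/2)}\le\min(0.88,\,1.05/s),\qquad 4s\min(0.88,\,1.05/s)^{20}\le\frac1{2s}.$$
Hence $|\tilde p(x)|\le CK^6(2s)^{-K}\|p\|$, and the region contributes at most $e^{-cK}\|p\|^2$.

Adding the four bounds gives $\|p\|^2\le2\mathcal Q+\frac12\|p\|^2$. ∎

*Proof of Lemma 2.5.* We construct a flow on configurations, for $0\le s\le1$, along which $S^{\rm in}+sS^{\rm out}$ is constant. Throughout, $p=P'$ and the configuration lies in $\mathcal G'$.

**The vector field.** Let $F(y)=(1-\chi(y))P(B/y)$. It vanishes for $|y|\le R/2$, and $|F^{(r)}(y)|\le C\|p\|B|y|^{-r-1}$ for $r=1,2$. Apply (2.4) to the periodization of $F'$. This gives
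$$|S^{\rm out}(P)|\le C\Theta_B\sqrt N\,BR^{-3/2}\|p\|\le C\lambda\|p\|,\qquad\lambda:=\delta^{7/10}.\tag{2.13}$$

Moving a point $y_i$ also moves its periodic images. Thus $\partial_iS^{\rm out}(P)=-\mathcal Ip(y_i)$, where
$$\mathcal Ip(y)=\sum_{l\ne0}\frac B{(y+ln)^2}\,p\Big(\frac B{y+ln}\Big),\qquad|\mathcal Ip|+N|(\mathcal Ip)'|\le C\frac B{N^2}\|p\|\quad\text{on }[-R,R].$$
Put $\mathcal D_sp(y)=(x^2/B)\,p(x)+s\,\mathcal Ip(y)$. Then $\partial_i(S^{\rm in}+sS^{\rm out})(P)=-\mathcal D_sp(y_i)$.

Consider the bilinear form
$$\mathcal B_s(q,p)=\sum_iw(x_i)\,q(x_i)\,\mathcal D_sp(y_i).$$
The image terms contribute at most $CRBN^{-2}\|q\|\|p\|$. By Lemma 2.6, $\mathcal B_s(p,p)\ge c\|p\|^2$. So there is a unique polynomial $q$ of degree less than $K$ such that
$$\mathcal B_s(q,p)=S^{\rm out}(P)\quad\text{for all }P.\tag{2.14}$$
It depends smoothly on $s$ and on the configuration, in a neighbourhood of $\mathcal G'$. By (2.13), $\|q\|\le C\lambda$.

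Define $v(y)=w(x)q(x)=(\gamma w_0w_1\tilde q)(x)$. Let $V$ be the vector field that moves each $y_i$, with its images, at speed $v(y_i)$ and fixes all other points. By (2.14), its flow preserves $S^{\rm in}+sS^{\rm out}$.

The function $v$ is supported in $[-R/2,R/2]$. Since $\partial_y=-(x^2/B)\partial_x$, the bound (2.12) and the decay of $w_1$ give
$$|v^{(r)}(y)|\le C\lambda(B+|y|)^{-r}\qquad(0\le r\le3).\tag{2.15}$$

As long as a trajectory stays in $\mathcal G'$, each point moves by at most $C\lambda\le1$, and gaps change by a factor of at most $2$. It follows that $\sup|h_n|$ grows by at most $2$. Each $T_k$ changes by at most $C\lambda k$, so $\Theta_B$ changes by at most $C\lambda\delta^{-1/2}\le1$. A trajectory started in $\mathcal G$ therefore cannot leave $\mathcal G'$.

The time-one map $\mathcal T$ is thus defined and injective on $\mathcal G$, and $S\circ\mathcal T=S^{\rm in}$. The points in one period have density proportional to $e^{\beta\mathcal E}$, where $\mathcal E=\sum_{\{y,t\}}\log|\sin(\pi(y-t)/n)|$ is summed over pairs. By Liouville's formula, it remains to prove that
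$$|\operatorname{div}V+\beta\,V\cdot\nabla\mathcal E|\le C\delta^{3/20}\quad\text{on }\mathcal G'.\tag{2.16}$$

**The divergence.** We have
$$\operatorname{div}V=\sum_iv'(y_i)+\sum_iw(x_i)(\partial_iq)(x_i).$$
The first sum equals $-\int v''h_n=O(\rho/B)$.

For the second, consider $i$ with $|x_i|\le2K$; the other terms vanish. Define the polynomial $\pi_i$ by requiring $\mathcal B_s(f,\pi_i)=f(x_i)$ for all $f$. Coercivity and (2.12) give $\|\pi_i\|\le C/(w_0^2w_1)(x_i)$. Differentiate (2.14) in $y_i$ and test against $\pi_i$. This yields
$$(\partial_iq)(x_i)=-\mathcal I\pi_i(y_i)-(v\,\mathcal D_s\pi_i)'(y_i).$$

After multiplication by $w(x_i)$, the terms involving $\mathcal I$ are $O(B/N^2)$. The remaining term is the $y$-derivative of $(x^2/B)\,\gamma\,\tilde q\,\tilde\pi_i/w_0$. At $y_i$ it is at most
$$C\lambda\,(1+x_i^2)^2B^{-2}\,\|\pi_i\|/w_0(x_i).$$
After multiplication by $w(x_i)$, this is $O(B^{-2})$. Summing over the $O(R)$ points, we obtain
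$$|\operatorname{div}V|\le C\big(\rho/B+RB/N^2+R/B^2\big)\le C\delta.$$

**The energy.** Extend $v$ periodically, and put
$$Q(y,t)=\frac\pi n\cot\Big(\frac{\pi(y-t)}n\Big)\,(v(y)-v(t)).$$
This function is smooth, and $Q(y,y)=v'(y)$. Its integral in $t$ over a period is $-\pi\mathsf Hv(y)$, where $\mathsf H$ is the periodic Hilbert transform. Write the counting measure as $dy+dh_n$ and integrate by parts. This gives
$$V\cdot\nabla\mathcal E=\pi\int_0^n(\mathsf Hv')\,h_n+\frac12\iint_{[0,n]^2}\partial_y\partial_tQ\;h_n(y)h_n(t)\,dy\,dt-\frac12\sum_iv'(y_i).$$

The operator $\mathsf H$ is a contraction of $L^2$. By (2.4) and (2.15), the first term is at most
$$C\,\Theta_B\,\lambda\sqrt{N/B}\le C\delta^{3/20}.$$
By (2.15), $|\partial_y\partial_tQ|\le CB^{-3}$. The second term is therefore at most $C\rho^2N^2/B^3\le C\delta$. The third was bounded above. This proves (2.16). ∎

### 2.5 From Taylor coefficients to uniform convergence

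Suppose that $J_K\xi_n=J_K\xi_\infty$, that $\mathcal X_n$ is regular, and that $K\ge\log n$. Apply the Schwarz lemma on the disc of radius $K$, with the growth bound of Theorem 1.1. For $|z|\le K$ we get
$$|\xi_n(z)-\xi_\infty(z)|\le\big(n^{C_1}e^{2\pi K}+\mathsf C_0^{1+K}\big)(|z|/K)^K\le(\mathsf C|z|/K)^K,\tag{2.17}$$
where $\mathsf C$ depends only on $\mathsf C_0$ and $\beta$.

*Proof of the two bounds in Theorem 1.4.* Apply Case A of Propositions 2.1 and 2.2 to the pairs $\{2^jn,2^{j+1}n\}$. The errors form geometric series in $j$. Total variation is lower semicontinuous under convergence in law, so Theorem 1.1 lets us pass to the limit. For the zeros we use Hurwitz's theorem and the fact that, almost surely, $\pm R\notin\mathcal X_\infty$. ∎

*Proof that 1 implies 2 in Theorem 1.2.* Choose integers $K=o(\sqrt n)$ with $K\ge\sqrt n/\log n$ and $a_n=o(K\log n)$. By Theorem 1.4, we can couple the functions so that $J_K\xi_n=J_K\xi_\infty$ with probability tending to one. On $|z|\le n^{1/2-\epsilon}$, the bound (2.17) is at most $(\mathsf Cn^{-\epsilon}\log n)^K$. This is at most $e^{-a_n}$ with probability tending to one. ∎

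*Proof of the first part of Theorem 1.3.* For each large power of two $N$, apply Case B of Proposition 2.2 with $K=\lfloor\sqrt{2N}/(\log N)^A\rfloor$. We obtain a coupling of the $\xi_n$, $N\le n\le2N$, in which all the $J_K\xi_n$ agree outside an event of probability $C(\log N)^{C-2cA}$. For $A$ large, these probabilities are summable over the powers of two.

Glue consecutive couplings along their common endpoint. By the Borel–Cantelli lemma, almost surely all late blocks succeed and $\mathcal X_n$ is regular for all large $n$. Each Taylor coefficient of $\xi_n$ is then eventually constant in $n$.

By Theorem 1.1, the limiting coefficients are those of an entire function with the law of $\xi_\infty$. We take this function as $\xi_\infty$. Then $J_{K_n}\xi_n=J_{K_n}\xi_\infty$ for large $n$, and (2.17) gives the stated bound. ∎

## 3 Proof of the lower bounds

**Proposition 3.1.** *For every $a>0$ there is $\delta_a>0$ such that, for all large $n$ and every coupling,*
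$$\mathbb P\Big(\sup_{|z|\le1}|\xi_n(z)-\xi_\infty(z)|>e^{-a\sqrt n\log n}\Big)\ge\delta_a.$$

This gives the remaining implication in Theorem 1.2 and the last assertion of Theorem 1.3. It also gives the last assertion of Theorem 1.4. Indeed, suppose that the first distance there tended to zero along a subsequence with $K\ge3a\sqrt n$. Then (2.17) would contradict the proposition.

*Proof.* We first compare $\xi_n$ with $\xi_m$, where $m=Qn$ and $Q\ge2$ is a fixed integer. Take any coupling. Let $\mathcal S$ be the event that both configurations are regular and
$$\sup_{|z|\le1}|\xi_n-\xi_m|\le2e^{-a\sqrt n\log n}.$$
We show that $\liminf\mathbb P(\mathcal S^c)$ is bounded below by a positive number that does not depend on $Q$.

**A larger disc.** Put $L=a\sqrt n/40$. Apply Hadamard's three circles theorem with radii $1$, $2L$ and $2eL$. On $\mathcal S$, for large $n$,
$$\log\sup_{|z|\le2L}|\xi_n-\xi_m|\le-a\sqrt n+35L\le-L.$$

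For $s=\Im z>0$, let
$$f_n(z)=\frac{\xi_n'(z)}{\xi_n(z)}=-\frac{2\pi i}n\sum_{k\ge1}T_ke^{2\pi ikz/n}=-\int\frac{h_n(t)\,dt}{(z-t)^2}.$$
For a regular configuration, $|f_n(z)|\le C(\log n)/s$. Also $|\log Z_n(e^{2\pi iz/n})|\le C\log n$ for $s\ge n$, because $|T_k|\le Ck\log n$. Integrating $f_n$ vertically, we get $|\xi_n(z)|\ge e^{-C\log^2n}$ for $s\ge1$. The same bounds hold for $m$.

Put $F=f_n-f_m$. Cauchy's estimate for $\xi_n'-\xi_m'$ shows that, on $\mathcal S$,
$$|F(z)|\le e^{-L+C\log^2n}\qquad(|z|\le L,\ \Im z\ge1).\tag{3.1}$$
Without any condition on the coupling, (2.1) and (2.2) give, for $n\geq Q$,
$$\|F(z)\|_2\le\frac Cs\Big(1+\frac{\sqrt{\log n}}s\Big).\tag{3.2}$$

**Continuation to distance of order $n$.** Let $\tau\le1/2$ be small. Put $R=\tau L^2=rn$, where $r=\tau a^2/1600$, and put $u_0=i/R$. Apply Cauchy's formula on the domain $\{|u|<1/L,\ \Im u>1/(2R)\}$:
$$F(iR)=\frac1{2\pi i}\oint F(-1/u)\Big(\frac{u_0}u\Big)^4e^{-iL^2(u-u_0)/2}\frac{du}{u-u_0}.$$

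On the circular part of the contour, $z=-1/u$ satisfies $|z|=L$ and $\Im z\ge1$. The exponential factor is at most $e^{L/2}$ there. By (3.1), this part contributes $o(1/R)$ on $\mathcal S$.

On the horizontal part, the exponential factor has modulus $e^{-1/(4\tau)}$, and $\Im z=1/(2R|u|^2)$. Let $\Xi$ be $R$ times the modulus of its contribution. By (3.2),
$$\mathbb E\Xi\le Ce^{-1/(4\tau)}\int\Big(\frac1{R^2|u|^2}+\frac{\sqrt{\log n}}R\Big)\frac{|du|}{|u-u_0|}\le Ce^{-1/(4\tau)}$$
for large $n$. Thus, on $\mathcal S$,
$$|Rf_m(iR)|\le|Rf_n(iR)|+\Xi+o(1).\tag{3.3}$$

**Two different Gaussian limits.** By the central limit theorem for the $T_k$, together with (2.1) and (2.2), the variables $Rf_n(iR)$ and $Rf_m(iR)$ converge in law to centred complex Gaussians. Their variances are $\sigma^2(r)$ and $\sigma^2(r/Q)$, where
$$\sigma^2(r)=\frac1{2\beta}\Big(\frac{2\pi r}{\sinh2\pi r}\Big)^2.$$
This function is decreasing, and $\sigma^2(r/2)-\sigma^2(r)\ge cr^2$ for $r\le1$.

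Put $\eta=e^{-1/(8\tau)}$. By (3.3) and Markov's inequality,
$$\liminf_n\mathbb P(\mathcal S^c)\ge e^{-(1+2\eta)^2/\sigma^2(r/Q)}-e^{-1/\sigma^2(r)}-C\eta\ge cr^2-Ce^{-1/(8\tau)}.$$
Since $r$ is proportional to $\tau$, the right side is positive for small $\tau$. Fix such a $\tau$ and call this positive number $3\delta_a$. It does not depend on $Q$.

**Passing to $\xi_\infty$.** Apply the first bound of Theorem 1.4 in dimension $m$, with $K=\lceil3a\sqrt n\rceil$, and use (2.17). We can couple $\xi_m$ and $\xi_\infty$ within $e^{-a\sqrt n\log n}$ on the unit disc, outside an event of probability $C(10a^2/Q)^c+o(1)$.

Choose $Q$ so that $C(10a^2/Q)^c\le\delta_a$. Glue this coupling, along $\xi_\infty$, to any given coupling of $\xi_n$ and $\xi_\infty$. By the triangle inequality, the probability in the proposition is at least $2\delta_a-o(1)$. ∎
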